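# A short proof that $G_\delta$ sets of ends are displayed by linked tree-decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen, Pitz and Schaut proved that a set of ends of a graph is displayed by a linked, tight and componental tree-decomposition of finite adhesion if and only if it is $G_\delta$. We give a short, self-contained proof. Linkedness is reduced to one identity between a node and its children, so the tree can be built by repeating a single local step.

## 1. Introduction

We prove the following theorem. The definitions are recalled in Section 2.

**Theorem** (Albrechtsen, Pitz and Schaut [2]). *For every graph $G$ and every set $\Psi$ of ends of $G$, the following are equivalent.*

1. *$G$ has a linked, tight and componental rooted tree-decomposition of finite adhesion displaying $\Psi$.*
2. *$G$ has a tree-decomposition of finite adhesion displaying $\Psi$.*
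3. *$\Psi$ is $G_\delta$ in $|G|$.*

**Previous work.** Carmesin [3] showed that the undominated ends of every graph can be displayed, and Pitz [7] gave a short proof. Koloschin, Krill and Pitz [5] proved (2)⇔(3). Albrechtsen, Jacobs, Knappe and Pitz [1] showed that every graph with a tree-decomposition into finite parts has one that is also linked, tight and componental. Pitz and Real [8] recently obtained linked tree-cut decompositions displaying the undominated edge-ends.

To my knowledge, the only previous proof of the full theorem is that of [2]. It uses a refined form of the envelope theorem of [5], a transfinite separator algorithm from [1] together with Lemmas 7.3–7.6 of that paper, and a result of Polat on ends of uncountable degree. Its recursion passes nested families of regions up the tree. One has to show that the inherited families remain valid outputs of the algorithm, and that each of their regions eventually appears in the tree. The resulting decomposition need not be linked, and is made linked by a final contraction.

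**What is new.** The contribution of this paper is a simpler proof.

- Linkedness follows by iterating the parent–child identity in Lemma 3(c). The children of a node depend only on its vertex set and its height. There are no inherited families and there is no contraction.
- The separator algorithm and its supporting lemmas are replaced by a greedy choice of pairwise non-touching regions (Lemma 1).
- We never link a vertex set to an end by paths or rays. End degrees and dominating vertices therefore play no role.

Besides Zorn's lemma, we use only three textbook facts [4, §§8.2 and 8.4].

- *Menger's theorem.* If $k$ is finite and two vertex sets cannot be separated by fewer than $k$ vertices, then they are joined by $k$ disjoint paths.
- *König's lemma.* Every infinite, connected, locally finite graph contains a ray.
- *The star–comb lemma.* If $U$ is an infinite vertex set in a connected graph, then the graph contains a subdivided infinite star with all leaves in $U$, or a ray $R$ together with infinitely many disjoint, possibly trivial, $R$–$U$ paths.

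**Borrowed ideas.** Choosing maximal regions of minimum order and uncrossing them comes from [1]. Our anchored regions are the separator counterpart of the end-linked regions used there; see also [8]. The proof of Lemma 2 adapts the envelope arguments of [5, 6, 7]. From [2] we take the plan of protecting small separators before taking an envelope, and the observation that this cannot delay progress forever because the orders decrease.

## 2. Definitions and elementary facts

Fix a graph $G$ with vertex set $V$. An *end* is an equivalence class of rays, where two rays are equivalent if, for every finite $S\subseteq V$, they have tails in the same component of $G-S$. For an end $\varepsilon$, write $C(S,\varepsilon)$ for the vertex set of this component.

The space $|G|$ consists of the vertices and ends of $G$. Vertices are isolated points. A basic neighbourhood of $\varepsilon$ consists of a set $C(S,\varepsilon)$ and all ends with a ray in it. A set is $G_\delta$ if it is a countable intersection of open sets.

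### Regions

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. The *order* of $A$ is $d(A)=|N(A)|$. A *region* is a non-empty connected vertex set of finite order. Two sets $A,B$ *touch* if $A\cap N[B]\neq\emptyset$. A *packing in $C$* is a set of pairwise non-touching regions contained in $C$.

Let $A$ and $B$ have finite order. We use the following facts throughout.

**(F1)** The set $A$ is a union of components of $G-N(A)$. Each component $A'$ of $G[A]$ is a region with $N(A')\subseteq N(A)$. The rays of an end either all have tails in one such $A'$, or all have tails outside $N[A]$. In the first case the end *lives in* $A$. The set $\overline A$, consisting of $A$ and the ends living in $A$, is open in $|G|$.

**(F2)** A connected set that touches $A$ is contained in $A$ or meets $N(A)$.

**(F3)** We have the standard relations

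$$N(A\setminus N[B])\subseteq (N(A)\setminus B)\cup N(B),\tag{I}$$

$$d(A\setminus N[B])+d(B\setminus N[A])\le d(A)+d(B),\tag{II}$$

$$d(A\cap B)+d(A\cup B)\le d(A)+d(B).\tag{III}$$

Indeed, a vertex of $N(A\setminus N[B])$ lies in $N[A]\setminus B$, and if it lies in $A$ then it must lie in $N(B)$. This gives (I). In (II) and (III), every vertex counted on the left lies in $N(A)\cup N(B)$. A vertex counted twice lies in $N[A]\cap N[B]$ but not in $A\cup B$, so it is also counted twice on the right.

If an end $\varepsilon$ lives in a set $C$ of finite order, put

$$\kappa(C,\varepsilon)=\min\{d(A): A\subseteq C\text{ has finite order and }\varepsilon\text{ lives in }A\}.$$

By (F1), the minimum is attained by a region. Clearly $\kappa(C,\varepsilon)\le d(C)$, and $\kappa(C,\varepsilon)\le\kappa(D,\varepsilon)$ whenever $\varepsilon$ lives in $D\subseteq C$. We call $C$ *anchored* if $\kappa(C,\varepsilon)=d(C)$ for some end $\varepsilon$ living in $C$.

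### Tree-decompositions

A *tree-decomposition* consists of a tree $T$ and *bags* $V_t\subseteq V$, for $t\in T$, such that every vertex and every edge of $G$ lies in a bag, and the nodes whose bags contain a given vertex form a subtree.

Let $T$ be rooted, with the root least in the tree order. For a node $t$ with parent $p$, put

$$S_t=V_p\cap V_t,\qquad U_t=\Big(\bigcup_{u\ge t}V_u\Big)\setminus S_t .$$

Thus $S_t$ is the adhesion set of the edge $pt$, and $U_t$ consists of the vertices that occur only in bags $V_u$ with $u\ge t$. In particular, $N(U_t)\subseteq S_t$. The decomposition

- has *finite adhesion* if every $S_t$ is finite;
- is *componental* if every $G[U_t]$ is connected;
- is *tight* if every $G[U_t]$ has a component with neighbourhood $S_t$;
- is *linked* if, for all non-root nodes $s\le t$, there are $\min\{|S_u|:s\le u\le t\}$ disjoint $S_s$–$S_t$ paths in $G$.

An adhesion set lies in the bags at both ends of its edge. So this definition of linkedness also gives the version phrased with paths between comparable bags.

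Suppose the adhesion is finite. An end *follows* a rooted ray $t_0t_1\dots$ of $T$ if it lives in $U_{t_n}$ for all $n\ge1$. Since $U_s\cap U_t=\emptyset$ for incomparable $s,t$, an end follows at most one rooted ray. The decomposition *displays* $\Psi$ if the ends that follow a rooted ray are precisely those in $\Psi$, and every rooted ray is followed by exactly one end. This does not depend on the choice of root.

## 3. The local step

The first lemma captures all small separators in a single packing.

**Lemma 1.** *Let $C\subseteq V$ have finite order, and let $k\ge0$ be an integer. There is a packing $\mathcal P(C,k)$ in $C$, consisting of anchored regions of order less than $k$, such that every end $\alpha\in\overline C$ with $\kappa(C,\alpha)<k$ lives in a member $B$ with $\kappa(B,\alpha)=\kappa(C,\alpha)$.*

*Proof.* Call a region $A\subseteq C$ *optimal for $\alpha$* if $\alpha$ lives in $A$ and $d(A)=\kappa(C,\alpha)<k$. Call it *optimal* if it is optimal for some end. Optimal regions are anchored.

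The union of a non-empty chain of optimal regions is optimal. To see this, take a member $A$ of largest order. Any finitely many neighbours of the union are neighbours of a single member, so the union has order at most $d(A)$. It is therefore optimal for the same end as $A$.

By Zorn's lemma we can thus choose regions $B_0,B_1,\dots$ transfinitely, each inclusion-maximal among the optimal regions that touch no earlier one, until no such region remains. They form a packing $\mathcal P$, and every optimal region touches a member of $\mathcal P$.

Let $\kappa(C,\alpha)<k$. Choose $A$ optimal for $\alpha$ with $|N(A)\cap\bigcup\mathcal P|$ minimum. Let $B$ be the first member of $\mathcal P$ that touches $A$, and let $\beta$ be an end for which $B$ is optimal.

Suppose that neither $\alpha$ nor $\beta$ lives in $A\cap B$. Then $\alpha$ lives in $A\setminus N[B]$ and $\beta$ lives in $B\setminus N[A]$. The latter set has order at least $d(B)$, so (II) gives $d(A\setminus N[B])\le d(A)$. Hence the component $A'$ of $G[A\setminus N[B]]$ in which $\alpha$ lives is optimal for $\alpha$. By (I),

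$$N(A')\subseteq (N(A)\setminus B)\cup N(B).$$

The set $N(B)$ avoids $\bigcup\mathcal P$. Also $B\not\subseteq A$, because $\beta$ does not live in $A$, so $B$ meets $N(A)$ by (F2). Thus $N(A')$ has fewer vertices in $\bigcup\mathcal P$ than $N(A)$ has, a contradiction.

So $\alpha$ or $\beta$ lives in $A\cap B$. If $\alpha$ does, then $d(A\cap B)\ge d(A)$, so $d(A\cup B)\le d(B)$ by (III), and the region $A\cup B$ is optimal for $\beta$. If $\beta$ does, then symmetrically $A\cup B$ is optimal for $\alpha$.

In both cases $A\cup B$ is optimal and touches no member chosen before $B$. The maximality of $B$ gives $A\subseteq B$. Hence $\alpha$ lives in $B$, and

$$\kappa(C,\alpha)\le\kappa(B,\alpha)\le d(A)=\kappa(C,\alpha).\qquad\square$$

The second lemma separates ends from a closed set without cutting through the members of a given packing.

**Lemma 2.** *Let $C\subseteq V$ have finite order, let $\mathcal B$ be a packing in $C$, and let $X\subseteq|G|$ be closed. There is a packing $\mathcal K$ in $C$ such that*

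- (a) *every end in $\overline C\setminus X$ lives in a member of $\mathcal K$;*
- (b) *every $K\in\mathcal K$ satisfies $K\in\mathcal B$ or $\overline K\cap X=\emptyset$;*
- (c) *every member of $\mathcal B$ is contained in a member of $\mathcal K$.*

*Proof.* Take a maximal set $\mathcal R$ of disjoint rays whose ends lie in $X$. Let $W$ consist of the vertices on these rays and the vertices in $X$. By maximality, every ray whose end lies in $X$ meets $W$.

Let $\mathcal B'$ be the set of members of $\mathcal B$ that meet $W$. Call a region *free* if it is contained in $C\setminus W$ and touches no member of $\mathcal B'$.

*Claim. Every end $\varepsilon\in\overline C\setminus X$ lives in a member of $\mathcal B'$ or in a free region.*

Since $X$ is closed, $\varepsilon$ lives in a region $A\subseteq C$ with $\overline A\cap X=\emptyset$. Every ray in $\mathcal R$ has a tail outside $A$. So it has only finitely many vertices in $A$, and it meets the finite set $N(A)$ if it meets $A$ at all. As these rays are disjoint, $A\cap W$ is finite. Thus $A'=A\setminus W$ has finite order, and $\varepsilon$ lives in it.

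No member of $\mathcal B'$ is contained in $A'$. By (F2), those that touch $A'$ meet $N(A')$, so there are only finitely many of them. Let $B$ be their union. If $\varepsilon$ lives in none of them, then it lives in $A'\setminus N[B]$, which has finite order by (I) and whose components are free. This proves the claim.

Let $\mathcal K'$ be the set of components of the subgraph induced by the union of all free regions, and let $K\in\mathcal K'$. A ray in $K$ avoids $W$ and $\bigcup\mathcal B'$, so its end lies in $\overline C\setminus X$ and lives in no member of $\mathcal B'$. By the claim, the ray has a tail in a free region. Thus every vertex of $K$, and a tail of every ray in $K$, lies in a free region. Any such region is contained in $K$.

Suppose that $N(K)$ is infinite. Attach each vertex of $N(K)$ to $G[K]$ by just one edge of $G$, and apply the star–comb lemma to $N(K)$ in this graph. The attached vertices have degree one, so the centre of the star, or a tail of the ray, lies in $K$. Hence the centre, or a tail, lies in a free region $F\subseteq K$. We obtain infinitely many paths from $F$ to $N(K)$ that are disjoint outside $F$. Each meets the finite set $N(F)$, a contradiction.

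So $K$ is a region. It avoids $W$, and hence $\overline K\cap X=\emptyset$. Therefore $\mathcal K=\mathcal K'\cup\mathcal B'$ is a packing satisfying (b). The claim gives (a), and (c) holds because the members of $\mathcal B\setminus\mathcal B'$ are free. $\square$

Together, the two lemmas produce the children of a node.

**Lemma 3.** *Let $C\subseteq V$ have finite order, and let $X\subseteq|G|$ be closed. There is a packing $\mathcal D$ of anchored regions in $C$ such that*

- (a) *every end in $\overline C\setminus X$ lives in a member of $\mathcal D$;*
- (b) *every $D\in\mathcal D$ satisfies $d(D)<d(C)$ or $\overline D\cap X=\emptyset$;*
- (c) *if an end $\varepsilon$ lives in $D\in\mathcal D$, then $\kappa(C,\varepsilon)=\min\{d(C),\kappa(D,\varepsilon)\}$.*

*Proof.* Apply Lemma 2 to $\mathcal B=\mathcal P(C,d(C))$ to obtain $\mathcal K$, and put

$$\mathcal D=\bigcup_{K\in\mathcal K}\mathcal P\big(K,d(K)+1\big).$$

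This is a packing of anchored regions in $C$. By Lemma 1, every end $\varepsilon$ living in some $K\in\mathcal K$ lives in a member $D\subseteq K$ of $\mathcal D$, necessarily unique, and $\kappa(D,\varepsilon)=\kappa(K,\varepsilon)$. In particular, (a) holds.

Now let $D\in\mathcal P(K,d(K)+1)$. If $K\in\mathcal B$, then $d(D)\le d(K)<d(C)$. Otherwise $\overline D\subseteq\overline K$ avoids $X$. This is (b).

Let $\varepsilon$ live in $D$. If $\kappa(C,\varepsilon)=d(C)$, then (c) holds because $\kappa(D,\varepsilon)\ge\kappa(C,\varepsilon)$. Otherwise $\varepsilon$ lives in some $B\in\mathcal B$ with $\kappa(B,\varepsilon)=\kappa(C,\varepsilon)$. Then $B\subseteq K\subseteq C$ by Lemma 2(c), so $\kappa(C,\varepsilon)=\kappa(K,\varepsilon)=\kappa(D,\varepsilon)$. Again (c) holds. $\square$

## 4. Proof of the theorem

The implication (1)⇒(2) is trivial.

For (2)⇒(3), root the given decomposition. For $n\ge1$, let $O_n$ be the union of the open sets $\overline{U_t}$ over all nodes $t$ of height $n$. A vertex in a bag of height $h$ lies in no $O_n$ with $n>h$. An end lies in every $O_n$ exactly when it follows a rooted ray. Hence $\Psi=\bigcap_nO_n$.

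For (3)⇒(1), choose closed sets $X_0\subseteq X_1\subseteq\cdots$ with union $|G|\setminus\Psi$. We build a rooted tree $T$ whose nodes $t$ are labelled by sets $C_t\subseteq V$ of finite order. Label the root by $V$. For each node $t$ of height $n$, apply Lemma 3 to $C_t$ and $X_n$, and give $t$ one child labelled $D$ for each $D\in\mathcal D$. A child may have the same label as its parent. Define

$$V_t=N[C_t]\setminus\bigcup\{C_u:u\text{ is a child of }t\}.$$

Along a rooted ray $t_0t_1\dots$, the non-negative integers $d(C_{t_n})$ fail to decrease infinitely often. By Lemma 3(b), we thus have $\overline{C_{t_{n+1}}}\cap X_n=\emptyset$ for infinitely many $n$. Consequently

$$\bigcap_n\overline{C_{t_n}}\subseteq\Psi,\qquad\text{and in particular}\qquad\bigcap_n C_{t_n}=\emptyset.\tag{$*$}$$

**The bags form a tree-decomposition.** The labels of the children of $t$ form a packing in $C_t$. So every child $u$ of $t$ satisfies $N(C_u)\subseteq V_t$.

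Let $v\in V$. The nodes $t$ with $v\in C_t$ form a path starting at the root, which is finite by $(*)$. Its last node $t(v)$ satisfies $v\in V_{t(v)}$. If $v\in V_u$ for another node $u$, then $v\in N(C_u)$. In that case $u$ is not the root, and $v$ also lies in the bag of the parent of $u$. Repeating this step must lead to $t(v)$, so the nodes whose bags contain $v$ form a subtree.

Let $vw$ be an edge, named so that the height of $t(w)$ is at most that of $t(v)$. Then $w$ lies in $N[C_{t(v)}]$ but in the label of no child of $t(v)$. So $v,w\in V_{t(v)}$.

**It is tight and componental, and has finite adhesion.** Let $u$ be a child of $t$. We have $N(C_u)\subseteq V_u\subseteq N[C_u]$, while $V_t$ contains $N(C_u)$ and avoids $C_u$. The bags at or above $u$ are contained in $N[C_u]$. They cover $C_u$, because $t(v)\ge u$ for every $v\in C_u$. Hence

$$S_u=N(C_u)\qquad\text{and}\qquad U_u=C_u.$$

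Since $C_u$ is a region, all three properties follow.

**It displays $\Psi$.** An end in $\Psi$ lies in no $X_n$, so it follows a rooted ray by Lemma 3(a). By $(*)$, no other end does. It remains to show that each rooted ray $t_0t_1\dots$ is followed by exactly one end.

For $n\ge1$, pick $v_n\in C_{t_n}$, and join $v_n$ to $v_{n+1}$ by a path in $C_{t_n}$. The union of these paths is connected, and by $(*)$ it is infinite and locally finite. So it contains a ray. Each $C_{t_n}$ contains all but finitely many vertices of the union, so the end of this ray follows $t_0t_1\dots$.

For uniqueness, let $S\subseteq V$ be finite. By $(*)$, some region $C_{t_n}$ avoids $S$ and hence lies in one component of $G-S$. So $C(S,\varepsilon)$ is the same for all ends $\varepsilon$ following $t_0t_1\dots$. As $S$ was arbitrary, these ends coincide.

**It is linked.** Let $s\le t$ be non-root nodes. Since $C_t$ is anchored, some end $\varepsilon$ living in $C_t$ has $\kappa(C_t,\varepsilon)=d(C_t)$. Applying Lemma 3(c) along the path from $t$ down to $s$ gives

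$$\kappa(C_s,\varepsilon)=\min\{d(C_u):s\le u\le t\}=\min\{|S_u|:s\le u\le t\}=:k.$$

Let $S$ be a finite set separating $N(C_s)$ from $N(C_t)$. The region $A=C(S,\varepsilon)$ meets $C_t$. Every path from $C_t$ to $V\setminus C_s$ meets both $N(C_t)$ and $N(C_s)$, and therefore meets $S$. Thus $A\subseteq C_s$, and

$$|S|\ge d(A)\ge\kappa(C_s,\varepsilon)=k.$$

By Menger's theorem, there are $k$ disjoint paths between $S_s=N(C_s)$ and $S_t=N(C_t)$. This completes the proof. $\blacksquare$
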